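\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}

\title[Finitely generated Hausdorff spectra via endomorphisms]{The finitely generated Hausdorff spectra of the pro-$p$ groups $\mathfrak{G}(p)$ via endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De las Heras and Thillaisundaram determined the finitely generated Hausdorff spectra of a family of $2$-generated pro-$p$ groups $\mathfrak{G}(p)$, with respect to the five standard filtration series and one further natural series. We give a short, self-contained proof of their theorem, which treats all primes at once. In place of an explicit description of the series, we show that their terms are almost invariant under endomorphisms of certain open subgroups. This symmetry determines the Hausdorff dimension of every finitely generated subgroup.
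\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $\Gamma$ be an infinite finitely generated pro-$p$ group. A \emph{filtration series} $\mathcal{S}$ of $\Gamma$ is a descending sequence of open normal subgroups $S_k$ that starts at $\Gamma$ and has trivial intersection. It defines a metric on $\Gamma$, in which the cosets of $S_k$ are the balls of radius $|\Gamma:S_k|^{-1}$, and hence a Hausdorff dimension function. Building on work of Abercrombie~\cite{Ab}, Barnea and Shalev~\cite{BaSh} showed that every closed subgroup $K$ of $\Gamma$ satisfies
\begin{equation}\label{eq:BS}
\hdim_\Gamma^{\mathcal{S}}(K)=\varliminf_{k\to\infty}\frac{\log_p|KS_k:S_k|}{\log_p|\Gamma:S_k|}.
\end{equation}
When the quotients converge, $K$ is said to have \emph{strong} Hausdorff dimension. The values taken by \eqref{eq:BS} on finitely generated closed subgroups form the \emph{finitely generated Hausdorff spectrum} $\hspec^{\mathcal{S}}_{\mathrm{fg}}(\Gamma)$.

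The following five choices of $\mathcal{S}$ are regarded as standard:
\begin{enumerate}
\item[$\bullet$] the \emph{$p$-power series} $\mathcal{P}$, with terms $\Gamma^{p^k}=\langle g^{p^k}\mid g\in\Gamma\rangle$;
\item[$\bullet$] the \emph{iterated $p$-power series} $\mathcal{I}$, with $I_0=\Gamma$ and $I_k=I_{k-1}^{\,p}$;
\item[$\bullet$] the \emph{Frattini series} $\mathcal{F}$, with $\Phi_0=\Gamma$ and $\Phi_k=\Phi_{k-1}^{\,p}[\Phi_{k-1},\Phi_{k-1}]$;
\item[$\bullet$] the \emph{lower $p$-series} $\mathcal{L}$, with $P_1=\Gamma$ and $P_k=P_{k-1}^{\,p}[P_{k-1},\Gamma]$;
\item[$\bullet$] the \emph{dimension subgroup series} $\mathcal{D}$, with $D_1=\Gamma$ and
\[
D_k=D_{\lceil k/p\rceil}^{\,p}\prod_{1\le j<k}[D_j,D_{k-j}].
\]
\end{enumerate}
Some authors start the last two series at $0$, which does not affect \eqref{eq:BS}.

Klopsch and Thillaisundaram~\cite[Thm.~2.10]{KT} found the finitely generated spectra of the pro-$p$ wreath product $W=C_p\mathbin{\hat{\wr}}\Z_p$. The groups $\mathfrak{G}(p)$ are extensions of elementary abelian groups by~$W$. They were introduced by de las Heras and Klopsch~\cite{HK} for odd~$p$, and by de las Heras and Thillaisundaram~\cite{HT1} for $p=2$, as finitely generated pro-$p$ groups in which normal subgroups attain every dimension in $[0,1]$. Their construction, recalled in Section~\ref{sec:groups}, supplies a sixth filtration series~$\mathcal{M}$. Our purpose is to give a simpler proof of the main theorem of~\cite{HT2}.

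\begin{theorem}[de las Heras and Thillaisundaram]\label{thm:main}
Let $p$ be any prime and let $\mathcal{S}\in\{\mathcal{L},\mathcal{D},\mathcal{P},\mathcal{I},\mathcal{F},\mathcal{M}\}$. Then
\[
\hspec^{\mathcal{S}}_{\mathrm{fg}}(\mathfrak{G}(p))=\{d^2/p^{2l}\mid l\in\N,\ 0\le d\le p^l\}.
\]
\end{theorem}

The proof in \cite{HT2}, which is the only one known to us, describes the terms of the series by commutator collection and then counts generators in blocks. For odd $p$, the series $\mathcal{I}$ needs a further long combinatorial argument.

We use symmetry instead. For each power $q$ of $p$, the base group $V=\F_p[\![t]\!]$ of $W$ is free of rank $q$ over $\F_p[\![t^q]\!]$, and every endomorphism of this module lifts to an open subgroup of $\mathfrak{G}(p)$. Up to a negligible error, the lifts preserve each of the six series. Hence the commutator subgroups formed from two of the $q$ coordinates of $V$ all contribute equally to \eqref{eq:BS}, and a subgroup that occupies $d$ coordinates has dimension close to $\binom d2/\binom q2$. Letting $q$ grow gives the exact value. The terms of $\mathcal{P}$, $\mathcal{I}$ and $\mathcal{F}$ are never computed; the last two series are dealt with together, in one paragraph.

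Several ingredients come from earlier work. Viewing subgroups of $V$ as $\F_p[\![t^q]\!]$-modules is the method of \cite[Thm.~2.10]{KT}, and playing linear errors against quadratic growth is the method of \cite[Lem.~2.3]{HK}. The reduction to an elementary abelian normal subgroup, the comparison of $\mathcal{P}$ with $\mathcal{M}$, and the rounding of indices to multiples of $q$ all have counterparts in~\cite{HT2}. We prove everything that we need of this. The new ingredient is the use of endomorphisms, in Lemma~\ref{lem:kernel}, Proposition~\ref{prop:stable} and Lemma~\ref{lem:count}.

\medskip

\noindent\emph{Organisation.} Section~\ref{sec:groups} introduces the groups and their endomorphisms. In Section~\ref{sec:series} we approximate the six series by invariant subgroups, and in Section~\ref{sec:spectra} we deduce Theorem~\ref{thm:main}.

\medskip

\noindent\emph{Notation.} Subgroups are closed, homomorphisms are continuous, and generation is meant topologically. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, with longer commutators left-normed, and $\gamma_i(\Gamma)$ for the terms of the lower central series. The letter $q$ always denotes a power of~$p$.

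\section{The pro-\texorpdfstring{$p$}{p} groups \texorpdfstring{$\mathfrak{G}(p)$}{G(p)}}\label{sec:groups}

The group $W=\varprojlim_k C_p\wr C_{p^k}$ is the semidirect product of the additive group $V=\F_p[\![t]\!]$ by $\Z_p$, where a generator of $\Z_p$ acts as multiplication by $1+t$; see \cite[\S2.4]{KT}. Let $F$ be the free pro-$p$ group on $a,b$, and map $F$ onto $W$ by sending $a$ to this generator and $b$ to $1\in V$. Let $R$ be the kernel and $Y$ the preimage of~$V$. By definition,
\[
G=\mathfrak{G}(p)=F/N,\qquad\text{where}\quad
N=\begin{cases}[R,Y]Y^p&\text{if $p$ is odd,}\\ [R,Y]R^2&\text{if $p=2$.}\end{cases}
\]
Let $x,y,H,Z$ be the images of $a,b,Y,R$ in $G$. Then $G=\langle x\rangle\ltimes H$ and $H/Z=V$. The subgroup $Z$ is elementary abelian and central in~$H$, so the exponent of $H$ divides~$p^2$.

The series $\mathcal{M}$ has terms $M_0=G$ and $M_k=N_k/N$ for $k\ge1$. Here $N_k$ is the product of $\langle a^{p^k}\rangle^F$ with the subgroup defined in the same way as $N$, but from the presentation $F\to C_p\wr C_{p^k}$. This change of presentation only multiplies $R$ and $Y$ by $\langle a^{p^k}\rangle^F$. Therefore
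\begin{equation}\label{eq:M}
M_k=\langle x^{p^k}\rangle^G=\big\langle (x^{p^k})^h\mid h\in H\big\rangle .
\end{equation}

\subsection{Properties of \texorpdfstring{$G$}{G}}

Put $H'=[H,H]\le Z$. Commutation in $H$ induces an alternating bilinear map $V\times V\to H'$, which we also denote by $[\,\cdot\,,\cdot\,]$. For subgroups $U_1,U_2\le V$, the symbol $[U_1,U_2]$ thus stands for a subgroup of~$H'$. Since $t^i$ is the image of $[y,x,\overset{i}{\ldots},x]\in\gamma_{i+1}(G)$, we have
\begin{equation}\label{eq:weight}
[t^iV,t^jV]\le\gamma_{i+j+2}(G)\qquad\text{for }i,j\ge0.
\end{equation}

Write $G_{(q)}=\langle x^q\rangle H$ and $A_q=\F_p[\![t^q]\!]$. The element $x^q$ acts on $V$ as $1+t^q$, and $V$ is a free $A_q$-module with basis $(1+t)^i$, $0\le i<q$.

\begin{lemma}\label{lem:lift}
For all $h_0,\ldots,h_{q-1}\in H$, there is an endomorphism of $G_{(q)}$ that fixes $x^q$, maps $H$ into $H$, and sends $y^{x^i}$ to $h_i$ for $0\le i<q$. In particular, every $A_q$-linear map $\varphi\colon V\to V$ is induced by an endomorphism of $G_{(q)}$ that fixes~$x^q$.
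\end{lemma}

\begin{proof}
As $Y$ is the normal closure of $b$, its Frattini quotient is a cyclic $\F_p[\![t]\!]$-module. It maps onto the free module $Y/R$, so $R=\Phi(Y)$. Hence $R$ and $N$ are fully invariant in~$Y$.

By Schreier's formula \cite[Thm.~3.6.2]{RZ}, the subgroup $\langle a^q\rangle Y$ of index $q$ in $F$ is a free pro-$p$ group of rank $q+1$. Its generators $a^q,b,b^a,\ldots,b^{a^{q-1}}$ therefore form a basis, and $Y$ is the normal closure in it of the last $q$ of them. Fix $a^q$ and send each $b^{a^i}$ to a preimage of $h_i$. The resulting endomorphism maps $Y$ into $Y$, hence $R$ into $R$ and $N$ into $N$, and so it descends to~$G_{(q)}$. The map induced on $V$ commutes with $1+t^q$, so it is the $A_q$-linear map with $(1+t)^i\mapsto h_iZ$.
\end{proof}

An endomorphism that induces $\varphi$ restricts to the endomorphism $\varphi_*$ of $H'$ given by $\varphi_*[u,v]=[\varphi u,\varphi v]$. We call a subgroup $X\le H'$ \emph{$q$-stable} if $\varphi_*(X)\le X$ for all $A_q$-linear maps $\varphi\colon V\to V$.

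For $m\ge0$, let $E_m=\langle[t^i,t^j]\mid i+j\ge m\rangle\le H'$. The facts in the next lemma can be extracted from \cite[\S3]{HK} and \cite[\S3]{HT1}. We prove them directly with a triangular representation of a classical kind; compare~\cite{Gu}.

\begin{lemma}\label{lem:matrix}
For $m\ge0$, we have $D_{m+2}(G)\cap H'=\gamma_{m+2}(G)\cap H'=E_m$ and $\log_p|H':E_m|=\lfloor m^2/4\rfloor$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\F_p[\![s,t]\!]$, and read $\mathfrak m^e$ as the whole ring if $e\le0$. For $k\ge1$, let $\mathfrak a_k$ consist of the upper triangular $3\times3$ matrices whose $(i,j)$-entry lies in $\mathfrak m^{k-(j-i)}$ for all $i\le j$. Then $\mathfrak a_i\mathfrak a_j\subseteq\mathfrak a_{i+j}$. Hence $1+\mathfrak a_1$ is a pro-$p$ group, and
\begin{equation}\label{eq:filtered}
[1+\mathfrak a_i,1+\mathfrak a_j]\le1+\mathfrak a_{i+j},\qquad(1+\mathfrak a_i)^p\le1+\mathfrak a_{pi}.
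\end{equation}
Define a homomorphism $F\to1+\mathfrak a_1$ by
\[
a\mapsto\begin{pmatrix}(1+s)^{-1}&0&0\\0&1&0\\0&0&1+t\end{pmatrix},\qquad
b\mapsto\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
It sends $Y$ into the unitriangular group. That group has exponent $p$ for odd $p$, and its Frattini subgroup is central of exponent $p$ for all~$p$. So we obtain a homomorphism $\rho\colon G\to1+\mathfrak a_1$, and \eqref{eq:filtered} gives $\rho(D_k(G))\le1+\mathfrak a_k$.

Conjugation by $\rho(x)$ multiplies the two superdiagonal entries by $1+s$ and $1+t$ respectively. Thus $\rho([y,x,\overset{i}{\ldots},x])$ has superdiagonal $(s^i,t^i)$, and $\rho([t^i,t^j])$ differs from the identity only in its $(1,3)$-entry $s^it^j-s^jt^i$. Every $z\in H'$ is a convergent product $\prod_{i<j}[t^i,t^j]^{\lambda_{ij}}$ with $\lambda_{ij}\in\F_p$, and then $\rho(z)$ has $(1,3)$-entry $\sum_{i<j}\lambda_{ij}(s^it^j-s^jt^i)$. Hence the $\lambda_{ij}$ are unique, and counting the pairs $i<j$ with $i+j<m$ gives the index of~$E_m$. If $z\in D_{m+2}(G)$, then this entry lies in $\mathfrak m^m$, so $z\in E_m$. Finally, $E_m\le\gamma_{m+2}(G)\le D_{m+2}(G)$ by \eqref{eq:weight}.
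\end{proof}

\section{The six filtration series of \texorpdfstring{$G$}{G}}\label{sec:series}

From now on $\mathcal{S}$ is one of the six series of $G$, with terms $S_k$. For $k\ge1$ and $K\le G$, put
\[
\ell_k(K)=\log_p|KS_k:S_k|,\qquad
n=n(k)=\begin{cases}k&\text{if }\mathcal{S}\in\{\mathcal{L},\mathcal{D}\},\\ p^k&\text{if }\mathcal{S}\in\{\mathcal{M},\mathcal{P},\mathcal{I},\mathcal{F}\}.\end{cases}
\]
The constants implied by $O(n)$ may depend on any of the fixed data, but never on~$k$. The first lemma shows that errors of this size are negligible in \eqref{eq:BS}.

\begin{lemma}\label{lem:size}
We have $x^{p^k}\in S_k$ and $\gamma_{2n+1}(G)\le S_k$. Moreover, there exists $c>0$ such that $\ell_k(G)\ge cn^2$ for all large~$k$.
\end{lemma}

\begin{proof}
The first assertion is clear. For $\mathcal{L}$ and $\mathcal{D}$, the others follow from Lemma~\ref{lem:matrix} and the inclusions $\gamma_k(G)\le P_k(G)\le D_k(G)$.

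For the other four series, \eqref{eq:M} gives
\[
M_k\le G^{p^k}\le I_k(G)\le\Phi_k(G).
\]
The sections $HM_k/ZM_k$ and $ZM_k/M_k$ are elementary abelian, centralised by $H$, and annihilated by $x^n-1=(x-1)^n$. As $\gamma_2(G)=[H,G]$, it follows that $\gamma_{2n+1}(G)\le M_k$. For $k\ge3$ we have $\Phi_{k-2}(G)\le HM_{k-2}$, and $\Phi_2(H)=1$. Therefore
\[
\Phi_k(G)\le M_{k-2}\le D_{p^{k-2}}(G),
\]
and Lemma~\ref{lem:matrix} gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:reduce}
\begin{enumerate}
\item[(i)] Let $K\le G$ be finitely generated with $K\not\le H$, and put $U=(K\cap H)Z/Z$. Then $\ell_k(K)=\ell_k([U,U])+O(n)$. In particular, $\ell_k(G)=\ell_k(H')+O(n)$.
\item[(ii)] If $U\le\widetilde U\le V$ and $|\widetilde U:U|$ is finite, then
\[
\ell_k([\widetilde U,\widetilde U])=\ell_k([U,U])+O(n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $L=K\cap H$, so that $[L,L]=[U,U]$. Since $K/L\cong\Z_p$, we can write $K=\langle g,h_1,\ldots,h_e\rangle$ with all $h_i\in L$. Then $K=\langle g\rangle L$, and $L$ is generated by the elements $[h_i,g,\overset{j}{\ldots},g]$ with $j\ge0$. By Lemma~\ref{lem:size}, at most $2ne$ of these lie outside $S_k$. Each has order at most $p^2$, so $\ell_k(L)-\ell_k([L,L])\le4ne$. Also $g^{p^k}\in HS_k$, whence $g^{p^{k+2}}\in S_k$ and $\ell_k(K)-\ell_k(L)\le k+2$.

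(ii) Write $\widetilde U=U+\langle u_1,\ldots,u_e\rangle$. Then $[\widetilde U,\widetilde U]$ lies in the subgroup generated by $[U,U]$ and the elements $[u_i,t^j]$ with $j\ge0$. By \eqref{eq:weight} and Lemma~\ref{lem:size}, at most $2ne$ of the latter lie outside~$S_k$.
\end{proof}

For $m\ge1$, Lemma~\ref{lem:lift} with $q=1$ provides an endomorphism
\[
\psi_m\colon G\to G,\qquad x\mapsto x,\quad y\mapsto[y,x,\overset{m}{\ldots},x].
\]
It acts on $V$ as multiplication by $t^m$. It also maps $S_k$ into itself: for $\mathcal{M}$ this follows from \eqref{eq:M}, and the other series are fully invariant.

\begin{lemma}\label{lem:kernel}
For fixed $m$, the kernel of the endomorphism of $G/S_k$ induced by $\psi_m$ has order $p^{O(n)}$.
\end{lemma}

\begin{proof}
For an endomorphism of a finite group, the order of the kernel equals the index of the image. Here $\psi_m(G)$ contains $[t^mV,t^mV]$, and $\ell_k([t^mV,t^mV])=\ell_k(G)+O(n)$ by Lemma~\ref{lem:reduce}.
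\end{proof}

\begin{proposition}\label{prop:stable}
Fix $q=p^l$ with $l\ge1$. For all large $k$, there is an open $q$-stable subgroup $X_k\le H'$ such that one of $X_k$ and $S_k\cap H'$ is contained in the other, with index $p^{O(n)}$.
\end{proposition}

\begin{proof}
\emph{The series $\mathcal{L}$ and $\mathcal{D}$.} Here $S_k\cap H'=E_{k-2}$ by Lemma~\ref{lem:matrix}. The subgroup
\[
X_k=\big\langle[t^{qi}V,t^{qj}V]\mid i,j\ge0,\ q(i+j)\ge k\big\rangle
\]
is $q$-stable, because $A_q$-linear maps preserve each $t^{qi}V$. Rounding exponents down to multiples of $q$ shows that $E_{k+2q}\le X_k\le E_{k-2}$, and $\log_p|E_{k-2}:E_{k+2q}|=O(k)$ by Lemma~\ref{lem:matrix}.

\smallskip

\emph{The series $\mathcal{M}$.} For $k\ge l$, the endomorphisms of Lemma~\ref{lem:lift} map $M_k$ into itself, by \eqref{eq:M}. So we may take $X_k=M_k\cap H'$.

\smallskip

\emph{The series $\mathcal{I}$ and $\mathcal{F}$.} Write $S_j(\Gamma)$ for $I_j(\Gamma)$ or $\Phi_j(\Gamma)$, as appropriate. For $k\ge l$, put $\Sigma=S_{k-l}(G_{(q)})$. This subgroup is fully invariant in $G_{(q)}$, so $X_k=\Sigma\cap H'$ is $q$-stable. By Lemma~\ref{lem:size}, the normal subgroup $S_l$ contains $x^q$ and $\psi_{2q}(y)$. As $G/G_{(q)}$ is cyclic of order $p^l$, we get
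\[
\psi_{2q}(G_{(q)})\le S_l\le G_{(q)}.
\]
The operation $S_{k-l}(\,\cdot\,)$ preserves inclusions, commutes with homomorphisms, and takes $S_l$ to $S_k$. Applying it yields
\[
\psi_{2q}(\Sigma)\le S_k\le\Sigma .
\]
Thus $\Sigma/S_k$ lies in the kernel of $\psi_{2q}$ on $G/S_k$, and Lemma~\ref{lem:kernel} gives $|X_k:S_k\cap H'|\le|\Sigma:S_k|=p^{O(n)}$.

\smallskip

\emph{The series $\mathcal{P}$.} We again take $X_k=M_k\cap H'$, which lies in $G^n\cap H'$. We claim that $\psi_p(G^n)$ is central in $G$ modulo~$M_k$.

Let $g\in\psi_p(G)$, and write $g=x^rh$ with $r\in\Z_p$ and $h\in H$, so that $hZ\in t^pV$. If $m$ is a power of $p$, then $g^m=x^{rm}h_m$, where the image of $h_m\in H$ in $V$ is
\[
\sum_{i=0}^{m-1}(1+t)^{ri}\cdot hZ=\big((1+t)^r-1\big)^{m-1}\cdot hZ .
\]
Note that the preimage in $H$ of $t^nV=(x^n-1)V$ lies in $ZM_k$. If $p\mid r$, then $t^p$ divides $(1+t)^r-1$. Taking $m=n/p$, we find $g^{n/p}\in ZM_k$ and hence $g^n\in M_k$. If $p\nmid r$, taking $m=n$ gives $g^n\in ZM_k$. Modulo $M_k$, the element $g^n$ then commutes with both $H$ and $g$, which together generate~$G$. This proves the claim.

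Let $J$ and $Q$ be the images of $G^n\cap H'$ and $H'$ in $G/M_k$. By the claim, $\psi_p$ maps $J$ into $C_Q(x)$. The elementary abelian group $Q$ is generated by the $\langle x\rangle$-conjugates of the images of $[y,y^{x^i}]$, $0\le i<n$. Therefore $|C_Q(x)|=|Q:[Q,x]|\le p^n$. Now Lemma~\ref{lem:kernel}, for the series $\mathcal{M}$, gives $|G^n\cap H':X_k|=|J|=p^{O(n)}$.
\end{proof}

\section{The finitely generated Hausdorff spectra of \texorpdfstring{$G$}{G}}\label{sec:spectra}

It remains to count modulo a stable subgroup. This step does not involve the filtration series.

\begin{lemma}\label{lem:count}
Let $q\ge p$, let $X\le H'$ be open and $q$-stable, and let $U$ be a direct summand of rank $d=\delta q$ of the $A_q$-module~$V$. Then
\[
\Big|\log_p|[U,U]X:X|-\delta^2\log_p|H':X|\Big|\le\frac{\log_p|H':X|}{2q}.
\]
\end{lemma}

\begin{proof}
Choose an $A_q$-basis $e_1,\ldots,e_q$ of $V$ such that $e_1,\ldots,e_d$ span~$U$. Regard $Q=H'/X$ as an $\F_p$-vector space. It is the sum of the images $Q_{ij}$ of the subgroups $[A_qe_i,A_qe_j]$, for $i\le j$. By stability, all $A_q$-linear maps $V\to V$ act on~$Q$. We use three kinds of such maps.

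First, the projection onto a set $I$ of coordinates acts as the identity on $Q_{ij}$ if $i,j\in I$, and as zero otherwise. Applying the projections with $|I|=1$, and then those with $|I|=2$, to a relation $\sum_{i\le j}w_{ij}=0$ with $w_{ij}\in Q_{ij}$ shows that all $w_{ij}$ vanish. So the sum is direct. Second, permutations of the basis show that all $Q_{ij}$ with $i<j$ have the same dimension $\alpha$, and that all $Q_{ii}$ have the same dimension~$\beta$. Third, a map sending both $e_1$ and $e_2$ to $e_1$ takes $Q_{12}$ onto $Q_{11}$, so $0\le\beta\le\alpha$.

Hence the image of $[U,U]$ in $Q$ has dimension
\[
f(d)=\binom d2\alpha+d\beta=\frac{\alpha}{2}\,d^2+\Big(\beta-\frac\alpha2\Big)d,
\]
and $\dim Q=f(q)\ge\alpha q^2/4$. We conclude that
\[
|f(d)-\delta^2f(q)|=\Big|\beta-\frac\alpha2\Big|\,q\,\delta(1-\delta)\le\frac{\alpha q}{8}\le\frac{f(q)}{2q}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dimension}
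Let $K\le G$ be finitely generated with $K\not\le H$, and put $q_0=|G:KH|$. Then $U=(K\cap H)Z/Z$ is an $A_{q_0}$-submodule of~$V$. If its rank is $d_0$, then $K$ has strong Hausdorff dimension $d_0^{\,2}/q_0^{\,2}$ with respect to~$\mathcal{S}$.
\end{proposition}

\begin{proof}
The group $K$ contains an element of $x^{q_0}H$, which acts on $V$ as $1+t^{q_0}$. So $U$ is an $A_{q_0}$-submodule. Let $\widetilde U/U$ be the torsion submodule of $V/U$. As $A_{q_0}$ is a discrete valuation ring with finite residue field, $\widetilde U/U$ is finite and $\widetilde U$ is a direct summand of $V$ of rank~$d_0$. By Lemma~\ref{lem:reduce},
\[
\ell_k(K)=\ell_k([\widetilde U,\widetilde U])+O(n)\qquad\text{and}\qquad\ell_k(G)=\ell_k(H')+O(n).
\]

Put $\delta=d_0/q_0$ and fix $q>q_0$. Over $A_q$, the module $\widetilde U$ is a direct summand of $V$ of rank $\delta q$. Let $X_k$ be as in Proposition~\ref{prop:stable}. For every $T\le H'$, the indices $|T:T\cap S_k|$ and $|T:T\cap X_k|$ differ by a factor no larger than the index between $S_k\cap H'$ and $X_k$. Hence
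\[
\ell_k(T)=\log_p|TX_k:X_k|+O(n).
\]
We use this for $T=[\widetilde U,\widetilde U]$ and $T=H'$. Lemma~\ref{lem:count} then gives
\[
|\ell_k(K)-\delta^2\ell_k(G)|\le\frac{\ell_k(G)}{2q}+O(n).
\]
Since $\ell_k(G)\ge cn^2$ by Lemma~\ref{lem:size}, it follows that
\[
\varlimsup_{k\to\infty}\Big|\frac{\ell_k(K)}{\ell_k(G)}-\delta^2\Big|\le\frac1{2q}.
\]
The left-hand side does not depend on $q$, and $q$ can be arbitrarily large. Thus $\ell_k(K)/\ell_k(G)$ converges to~$\delta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finitely generated subgroup of $H$ is nilpotent of finite exponent, hence finite, and has dimension~$0$. By Proposition~\ref{prop:dimension}, every other finitely generated subgroup of $G$ also has dimension of the stated form.

Conversely, let $q=p^l$ and $0\le d\le q$, and consider
\[
K=\big\langle x^q,\ y^{x^i}\mid0\le i<d\big\rangle .
\]
Then $|G:KH|=q$, and $(K\cap H)Z/Z$ is the free $A_q$-module with basis $(1+t)^i$, $0\le i<d$. Proposition~\ref{prop:dimension} gives $\hdim_G^{\mathcal{S}}(K)=d^2/p^{2l}$.
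\end{proof}

\end{document}
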